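\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\KT}{\mathrm{KT}^{4}}
\newcommand{\CP}{\mathbb{C}P^{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Blow-up of the Calabi-Yau Equation on Symplectic Four-Manifolds with Bounded Nijenhuis Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We introduce a method for constructing singular solutions of the Calabi-Yau equation on closed symplectic $4$-manifolds. The singular set is a lamination obtained from the limit set of a Schottky group. Its area form is exact, so the singularity can form while the cohomology class stays strictly inside the taming cone.

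As an application, we show that the a priori estimates conjectured by Donaldson cannot depend only on the $C^1$ norm of the almost complex structure. For each $p>1$ we fix a taming form and a volume form, and find smooth almost complex structures, bounded in $C^1$ and uniformly tamed, whose Calabi-Yau forms are unbounded in $L^p$. The limit is a tamed Lipschitz structure for which the equation has no bounded solution. Such examples exist whenever there is a Lagrangian surface of genus at least two, in particular on the Kodaira-Thurston manifold, and also on ruled surfaces, where $b^+=1$.
\end{abstract}

\tableofcontents

\section{Introduction}
On a compact K\"ahler manifold, two elliptic equations single out preferred representatives of cohomology classes. The linear one gives the harmonic forms of Hodge theory. The nonlinear one is the Calabi-Yau equation, solved by Yau \cite{Yau}, which gives a unique K\"ahler form with prescribed volume form in each K\"ahler class. Both equations still make sense when the complex structure is not integrable, and one would like to know how much of the theory survives.

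For the linear equation, Holt and Zhang \cite{HZ} found on the Kodaira-Thurston manifold $\KT$ that $h^{0,1}$ can be arbitrarily large and can depend on the metric. They also observed that nothing of this kind happens in bidegree $(1,1)$: every closed almost K\"ahler $4$-manifold has $h^{1,1}=b^-+1$. Our subject is the nonlinear equation in that bidegree.

Let $X$ be a closed connected $4$-manifold. A symplectic form $\Omega$ \emph{tames} an almost complex structure $J$ if $\Omega(v,Jv)>0$ for all $v\neq0$, and is \emph{compatible} with $J$ if it is also $J$-invariant. Given a taming form $\Omega$ and a volume form $\sigma$ with $\int_X\sigma=\int_X\Omega^2$, the Calabi-Yau equation asks for a closed $2$-form $\omega$ such that
\begin{equation}\label{CY}
\omega\text{ is compatible with }J,\qquad [\omega]=[\Omega],\qquad \omega^2=\sigma.
\end{equation}
There is at most one solution. The following is Conjecture 1 of \cite{Don}, see also the survey \cite{TW}.

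\begin{conj}[Donaldson]\label{DC}
Solutions of \eqref{CY} satisfy $C^\infty$ a priori bounds depending only on $\Omega$, $J$ and $\sigma$.
\end{conj}

When $b^+=1$, the conjecture would imply that \eqref{CY} is always solvable. Weinkove \cite{Wei} obtained the estimates in the almost K\"ahler case when the Nijenhuis tensor is small. Tosatti, Weinkove and Yau \cite{TWY} obtained them under a curvature condition, and reduced the general case to an integral bound for a potential. The equation has been solved for symmetric data on $\KT$ and on other torus bundles \cite{TWKT, FLSV, BFV}, and estimates for smooth data are also the subject of the preprints \cite{TanW, WZZZ}. One of the intended applications, the existence of a compatible form for every tamed $J$, was recently obtained in \cite{OAI}.

One estimate always holds. If $J$ is bounded and uniformly tamed, then the identity $\int_X\omega\wedge\Omega=\int_X\Omega^2$ bounds $\omega$ in $L^1$. We show that a $C^1$ bound on $J$, which in particular controls the Nijenhuis tensor, does not improve this exponent at all. Norms are taken with respect to any fixed Riemannian metric.

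\begin{thm}\label{main}
Let $(X,\Omega)$ be a closed symplectic $4$-manifold containing an embedded closed orientable Lagrangian surface of genus at least two, and let $p>1$. Then there are a smooth volume form $\sigma$, smooth almost complex structures $J_k$ and smooth symplectic forms $\omega_k$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The $J_k$ are bounded in $C^1$ and converge uniformly to a Lipschitz almost complex structure $J$. The form $\Omega$ tames $J$ and every $J_k$.
\item The form $\omega_k$ is compatible with $J_k$, and $[\omega_k]=[\Omega]$, $\omega_k^2=\sigma$.
\item $\|\omega_k\|_{L^p}\to\infty$.
\item There is a compact lamination $\Lambda\subset X$ by $J$-holomorphic curves, of Hausdorff dimension strictly between $2$ and $3$, such that the $\omega_k$ converge in $L^1(X)$ and in $C^\infty_{loc}(X\setminus\Lambda)$. The limit $\omega$ is a weak solution of \eqref{CY}, and $|\omega|$ is comparable to $\dist(\cdot,\Lambda)^{-1}$.
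\item For the data $(\Omega,J,\sigma)$, equation \eqref{CY} has no bounded weak solution.
\end{enumerate}
\end{thm}

Here a weak solution is an $L^1$ form which is closed as a current, represents $[\Omega]$, and satisfies the two pointwise conditions almost everywhere. The theorem applies to $\KT$ with the symplectic forms used in \cite{HZ}, to the standard $T^4$, and to suitable symplectic forms on the K3 surface. All manifolds satisfying its hypothesis have $b^+>1$. With an additional construction we also reach the case in which Conjecture \ref{DC} predicts an existence theorem.

\begin{thm}\label{ruled}
For every $p>1$ there are a closed oriented surface $\Sigma$ and a symplectic form $\Omega$ on $X=\Sigma\times S^2$ for which all the conclusions of Theorem \ref{main} hold.
\end{thm}

Thus both the estimates and the existence statement fail for Lipschitz almost complex structures, even with $\Omega$ and $\sigma$ smooth. We stress that our $J_k$ are not claimed to be bounded in $C^2$. We do not decide Conjecture \ref{DC} when the constants are allowed to depend on higher derivatives of $J$. The theorems show that any proof must use such derivatives, even to obtain a uniform gain of integrability over $L^1$.

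The method is as follows. We look for a form which, at distance $r$ from a family of $J$-holomorphic curves, has size $r^{-1}$ across the curves and size $r$ along them, so that its square stays bounded. The curves then have zero area. A closed curve cannot be used, since $[\Omega]$ is positive on it. A hypersurface foliated by curves cannot be used either, since $r^{-1}$ would not be integrable. We work in between, with a lamination whose transversal is the limit set of a Schottky group. It is thin enough for $r^{-1}$ to be integrable. Moreover, the paradoxical decomposition of the limit set makes the area form of the leaves exact, so their area can be made positive again without changing the cohomology class. This is what produces the taming form.

These laminations are described in Section \ref{lam}, where we also place one, as a Lagrangian lamination, near any Lagrangian surface of genus at least two. In Section \ref{weights} we solve the divergence equation with weights near the lamination. Section \ref{solve} turns any suitably degenerating family of symplectic forms into a sequence of solutions of \eqref{CY}. The families needed for Theorems \ref{main} and \ref{ruled} are built in Sections \ref{Sec D} and \ref{Sec b}.

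Several of the ingredients have a history. The profile $(r^{-1},r)$ is that of B{\l}ocki's complex version \cite{Blo} of Pogorelov's singular solution. Cantor sets were used to construct local singular solutions of the real Monge-Amp\`ere equation by Mooney \cite{Moo}, and they appear in the complex setting in \cite{DD, WW}. By Yau's theorem, such singularities cannot occur for smooth data on a closed K\"ahler manifold. The relation between exact area forms and the absence of invariant transverse measures is due to Sullivan \cite{Sul76}. The use of handles to supply curvature in Section \ref{Sec b} is in the spirit of Milnor \cite{Mil}.

\section{Schottky Laminations}\label{lam}
We first recall the groups we need. Let $n\geq2$, and let $D_{\pm1},\dots,D_{\pm n}\subset\mathbb C$ be pairwise disjoint closed discs centred on the real axis. Choose $\gamma_i\in PSL(2,\mathbb R)$ mapping $\CP\setminus D_{-i}$ onto the interior of $D_i$. The $\gamma_i$ freely generate a Schottky group $\Gamma$, whose limit set is a Cantor set $K\subset\mathbb R$ lying in the interiors of the discs. The group acts freely and properly on $\CP\setminus K$, with quotient a closed surface of genus $n$.

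We use two classical facts about $\delta=\dim_H K$, for which see \cite{Pat, Sul79, Bor}.
\begin{enumerate}[label=(\alph*)]
\item We have $0<\delta<1$, and $K$ carries a measure for which balls of radius $t\le1$ centred on $K$ have mass comparable to $t^\delta$.
\item For each $n$, we can choose $\Gamma$ with $\delta$ arbitrarily close to $1$.
\end{enumerate}
To see (b), recall that every oriented convex cocompact hyperbolic surface with free fundamental group of rank $n$ is uniformised by such a group \cite{But}. The bottom of its spectrum is $\delta(1-\delta)$ if $\delta>\frac12$, and $\frac14$ otherwise. It tends to zero when the boundary geodesics of the convex core become short, as one sees from a test function equal to $1$ on the core and cut off in a unit collar.

Write $d(w)=\dist(w,K)$. By (a), the area of $\{d<t\}$ is comparable to $t^{2-\delta}$ for $t\le1$, and the part of this set in any ball $B_R$ of radius $R\geq t$ has area at most $CR^\delta t^{2-\delta}$. Summing over dyadic values of $t$ gives
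\begin{equation}\label{thin}
\int_{B_R}d^{-1}\leq CR,\qquad\qquad d^{-p}\in L^1_{loc}(\mathbb C)\iff p<2-\delta.
\end{equation}

Now let $S$ be any closed connected oriented surface having a connected regular cover $\tilde S$ with deck group $\Gamma$. Set
$$Y=(\tilde S\times\CP)/\Gamma,\qquad \Lambda=(\tilde S\times K)/\Gamma.$$
Then $\pi:Y\to S$ is a flat bundle, oriented by its base and fibre. We fix a finite atlas of \emph{flat charts} $B_i\times\CP$, where each $B_i$ is relatively compact in a coordinate disc of $S$, and a partition of unity $\varphi_i$ on $S$ subordinate to the $B_i$. The coordinates are written $z=(z_1,z_2)$ and $w=x+iy$, and the transition maps have the form $(z,w)\mapsto(z'(z),\gamma w)$. The surfaces $\{w=\text{const}\}$ are the \emph{leaves}. In each chart $\Lambda=B_i\times K$, so $\Lambda$ has Hausdorff dimension $2+\delta$.

\begin{defn}
A \emph{Schottky lamination} in an oriented $4$-manifold $X$ is the image of $\Lambda$ under an orientation preserving embedding of an open neighbourhood $U\subset Y$ of $\Lambda$.
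\end{defn}

We identify $U$ with its image. As $\dim_H\Lambda<3$, the complement $X\setminus\Lambda$ is connected.

\subsection{Exactness of the area form}
Fix a positive area form $a$ on $S$.

\begin{prop}\label{exact}
There is a smooth $1$-form $\beta$ on $Y$, vanishing on vectors tangent to the fibres, such that $d\beta=\pi^*a$ near $\Lambda$.
\end{prop}
\begin{proof}
Call two $2$-forms on $Y$ equivalent if, near $\Lambda$, they differ by the differential of a $1$-form on $Y$ which vanishes on the fibres. For a function $\chi$ on $\CP$ and a compactly supported form $\alpha$ on $\tilde S$, the locally finite sum
$$P(\chi,\alpha)=\sum_{\gamma\in\Gamma}\gamma^*\big(\chi(w)\,\alpha\big)$$
defines a form on $Y$. If $\chi$ is locally constant near $K$, then $dP(\chi,\alpha)=P(\chi,d\alpha)$ near $\Lambda$.

For an open and closed subset $E\subset K$, choose a smooth $\chi_E$ which is locally constant near $K$ and restricts to the indicator function of $E$. Choose a compactly supported $2$-form $a_0$ on $\tilde S$ with $\int_{\tilde S}a_0=\int_Sa$, and let $[E]$ be the equivalence class of $P(\chi_E,a_0)$. It does not depend on the choice of $\chi_E$. It does not depend on $a_0$ either, because two choices differ by the differential of a compactly supported form on the connected surface $\tilde S$. The class $[E]$ is additive under disjoint unions, and it is $\Gamma$-invariant since $P(\gamma^*\chi,\gamma^*\alpha)=P(\chi,\alpha)$.

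Put $K_{\pm i}=K\cap D_{\pm i}$. From $\gamma_i(K\setminus K_{-i})=K_i$ we get $[K]=[K_i]+[K_{-i}]$. Summing over $i$ gives $n[K]=[K]$, so $[K]=0$. Finally $P(1,a_0)$ is the pull-back of a form on $S$ cohomologous to $a$, so $[K]$ is the class of $\pi^*a$.
\end{proof}

\subsection{Lagrangian laminations}

\begin{prop}\label{lagr}
Suppose $(X,\Omega)$ contains an embedded closed orientable Lagrangian surface of genus $n\geq2$. Then for every group $\Gamma$ of rank $n$ as above, $X$ contains a Schottky lamination such that the leaves and the fibres in $U$ are all Lagrangian.
\end{prop}
\begin{proof}
Take $\tilde S=\CP\setminus K$, with complex coordinate $z$. The diagonal $\{z=w\}$ descends to a section $\Delta\subset Y$ disjoint from $\Lambda$. We use the classical description of $Y\setminus\Delta$ as a twisted cotangent bundle.

Lift a conformal metric on $S$ to $e^{u}|dz|^2$, and consider
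$$\alpha=\frac{dz}{z-w}+\frac12\,\partial u .$$
For any M\"obius transformation $\gamma$ we have
$$\frac{d(\gamma z)}{\gamma z-\gamma w}=\frac{dz}{z-w}+\frac12\,d\log\gamma'(z),$$
while passing to the coordinate $\gamma z$ replaces $\partial u$ with $\partial u-d\log\gamma'(z)$. Hence $\alpha$ is independent of the projective coordinate, and defines a smooth $1$-form on $Y\setminus\Delta$. It vanishes on the fibres, and $w\mapsto(z-w)^{-1}$ is a diffeomorphism from $\CP\setminus\{z\}$ to $\mathbb C$. Therefore $(z,w)\mapsto\re\alpha$ is a diffeomorphism $Y\setminus\Delta\to T^*S$, which pulls the tautological form back to $\re\alpha$. Since $\bar\partial\partial u$ is purely imaginary,
$$d\re\alpha=-\re\frac{dz\wedge dw}{(z-w)^2}.$$
This form vanishes on the leaves and on the fibres, and its square is positive for the orientation of $Y$.

By Weinstein's neighbourhood theorem, a neighbourhood of the zero section of $T^*S$ embeds symplectically in $X$. Rescaling the fibres of $T^*S$ moves a relatively compact neighbourhood $U$ of $\Lambda$ into it, and only multiplies the symplectic form by a constant.
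\end{proof}

The Kodaira-Thurston manifold is the quotient of $\mathbb R^4$ by the relations
$$(t,x,y,z)\sim(t+t_0,\,x+x_0,\,y+y_0,\,z+z_0+x_0y),\qquad t_0,x_0,y_0,z_0\in\mathbb Z.$$
For the forms $\Omega=dt\wedge dx+b\,dz\wedge dy$, $b\ne0$, the tori $\{x=z=0\}$ and $\{t=y=0\}$ are Lagrangian and meet transversely in one point. Lagrangian surgery \cite{Pol} at this point gives an embedded Lagrangian surface of genus two. The same argument works in any symplectic product of two surfaces of positive genus. On a projective K3 surface, a smooth complex curve of genus at least two is Lagrangian for the real part of the holomorphic $2$-form.

\section{Weighted Analysis near the Lamination}\label{weights}
From now on $X$ is closed, connected and oriented, and contains a Schottky lamination $\Lambda$. We fix a Riemannian metric $g$ and put
$$r=\dist(\cdot,\Lambda),\qquad r_\eps=r+\eps .$$
In a flat chart, $r$ is comparable to $d(w)$ near $\Lambda$. We will work with families of smooth objects indexed by $\eps\in(0,\eps_0]$, decreasing $\eps_0$ when convenient. The positive constants $c$ and $C$, and the neighbourhoods implied by the words ``near $\Lambda$'', are always independent of $\eps$.

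\subsection{Forms of weight one}
A family of functions $f_\eps$ belongs to $\OO^m$ if it is bounded in $C^\infty$ on compact subsets of $X\setminus\Lambda$ and, in flat charts near $\Lambda$,
$$|\partial_z^i\partial_w^jf_\eps|\leq C_{ij}\,r_\eps^{\,m-j}\qquad\text{for all }i,j\geq0.$$
Here $\partial_z^i\partial_w^j$ stands for any real derivative of order $i$ in $(z_1,z_2)$ and order $j$ in $(x,y)$. We use the same notation for functions on $\CP$, possibly depending on $z$, with $K$ in place of $\Lambda$. A fixed smooth function lies in $\OO^0$, and $\OO^m\cdot\OO^{m'}\subset\OO^{m+m'}$. If $f\in\OO^m$ and $f\geq c\,r_\eps^m$, then $1/f\in\OO^{-m}$. Notice that a family in $\OO^1$ is bounded in $C^1$.

A family of forms has \emph{weight one} if it is bounded in $C^\infty$ on compact subsets of $X\setminus\Lambda$ and, near $\Lambda$, the coefficient of each monomial containing $j$ of the differentials $dx,dy$ lies in $\OO^{1-j}$. This property is preserved by $d$. A $2$-form of weight one looks like
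\begin{equation}\label{shape}
\ell\,dz_1\wedge dz_2+\theta+\rho\,dx\wedge dy,\qquad \ell\in\OO^1,\quad\rho\in\OO^{-1},
\end{equation}
where the \emph{mixed part} $\theta$ is a combination of the $dz_i\wedge dx$ and $dz_i\wedge dy$ with coefficients in $\OO^0$. In particular, the wedge product of two such forms has density in $\OO^0$.

\subsection{Solving the divergence equation}
We will use the following standard fact (see \cite{Mos}). On a connected oriented manifold, top degree forms of integral zero supported in a fixed compact set have primitives which are supported in a fixed compact set, and which depend linearly and $C^\infty$-continuously on the form.

Near $K$ we need a sharper statement. We obtain it from a fundamental solution supported in a cone, a variant of Bogovski\u{\i}'s operator used for instance in \cite{OT}. Fix a $2$-form $v_0$ of integral $1$ with compact support in $\CP\setminus K$.

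\begin{prop}\label{div}
Let $m\in\{0,-1\}$, and let $v$ be a family of $2$-forms on $\CP$, possibly depending on $z$, with density in $\OO^m$. Then there is a family of $1$-forms $A$ on $\CP$, with coefficients in $\OO^{m+1}$, such that
$$dA=v-\Big(\int_{\CP}v\Big)v_0 .$$
\end{prop}
\begin{proof}
Our construction is linear in $v$ and does not involve $z$, so it is enough to estimate derivatives in $w$. In this proof $r_\eps=d+\eps$ on $\mathbb C$. This function is $1$-Lipschitz, and $|y|\leq r_\eps$ because $K\subset\mathbb R$. Evaluating a small multiple of the regularised distance \cite[Chapter VI]{Ste} from $K\times\{0\}\subset\mathbb C\times\mathbb R$ at $(w,\eps)$, we obtain a family
\begin{equation}\label{reg}
\tilde r\in\OO^1,\qquad c\,r_\eps\leq\tilde r\leq r_\eps .
\end{equation}

Let $\chi_0\geq0$ have compact support in $\mathbb C$ and equal $1$ near $K$, and write $\chi_0v=f\,dx\wedge dy$. Choose a smooth function $\psi$ on $\mathbb R$, supported in $[-\frac14,\infty)$, with $\psi(t)+\psi(-t)=1$. Then
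$$f=f_++f_-,\qquad f_\pm=\psi(\pm y/\tilde r)\,f\in\OO^m .$$
Let $\kappa$ be a smooth function of integral $1$ on the unit circle, supported where the imaginary part is at least $\frac12$. The vector fields
$$k_\pm(w)=\kappa\big(\pm w/|w|\big)\,\frac{w}{|w|^2}$$
have divergence equal to the Dirac mass at the origin. Hence $V=k_+*f_++k_-*f_-$ has divergence $f$.

We claim that $V\in\OO^{m+1}$. By symmetry we need only treat $k_+*f_+$. If $w'\in\operatorname{supp}f_+$ and $w-w'\in\operatorname{supp}k_+$, then
$$\tfrac12|w-w'|\leq y-y'\leq r_\eps(w)+\tfrac14r_\eps(w')\leq\tfrac54r_\eps(w)+\tfrac14|w-w'|,$$
so $|w-w'|\leq5r_\eps(w)$. Fix $w_0$ and put $R=r_\eps(w_0)$. For $w\in B(w_0,R/8)$, only points of $B(w_0,6R)$ contribute to the convolution. Split $f_+$ into two pieces using a cut-off at scale $R$ which equals $1$ on $B(w_0,R/4)$ and is supported in $B(w_0,R/2)$.

For the inner piece we put all $j$ derivatives on $f_+$ and the cut-off, and obtain the bound
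$$CR^{m-j}\int_{|w|\le R}|w|^{-1}\leq CR^{m+1-j}.$$
For the outer piece we put them on the kernel, and obtain
$$CR^{-1-j}\int_{B(w_0,6R)}r_\eps^{\,m}\leq CR^{m+1-j},$$
where \eqref{thin} is used if $m=-1$. This proves the claim.

Set $A_1=\chi_0\,\iota_V(dx\wedge dy)$. The integrals $\int v$ are bounded, again by \eqref{thin}. So the forms $v-(\int v)v_0-dA_1$ are bounded in $C^\infty$, have integral zero, and are supported in a fixed compact subset of the connected surface $\CP\setminus K$. Adding their compactly supported primitives to $A_1$ gives $A$.
\end{proof}

\section{Solving the Calabi-Yau Equation}\label{solve}
We now isolate what is needed for the conclusions of Theorem \ref{main}. No almost complex structure appears in the definition.

\begin{defn}
A family of closed $2$-forms $\tau_\eps$ on $X$, all in the same cohomology class, is \emph{admissible} if it has weight one, if $\tau_\eps^2\geq c\,\mathrm{vol}_g$ on $X$, and if the coefficient $\rho$ in \eqref{shape} satisfies $\rho\geq c/r_\eps$ near $\Lambda$.
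\end{defn}

Two symplectic forms will be called \emph{isotopic} if they are joined by a path of cohomologous symplectic forms.

\subsection{Prescribing the volume form}

\begin{prop}\label{moser}
Let $\tau_\eps$ be admissible, and let $\sigma$ be a smooth volume form with $\int_X\sigma=\int_X\tau_\eps^2$. Then there is an admissible family $\omega_\eps$, with $\omega_\eps$ isotopic to $\tau_\eps$, such that $\omega_\eps^2=\sigma$.
\end{prop}
\begin{proof}
We apply Moser's method \cite{Mos} with weights. Let $\chi$ be a cut-off supported in $U$ and equal to $1$ near $\Lambda$. Extend $\chi(\tau_\eps^2-\sigma)$ by zero to $Y$, and write it in the $i$-th flat chart as $\pi^*a\wedge v_i$. Here $v_i$ is a $2$-form on the fibre with density in $\OO^0$. Let $A_i$ be given by Proposition \ref{div}, and set
$$\zeta_1=\chi\sum_i\varphi_i\,\pi^*a\wedge A_i .$$
Then $d\zeta_1=\tau_\eps^2-\sigma$ near $\Lambda$. The remainder $\tau_\eps^2-\sigma-d\zeta_1$ is bounded in $C^\infty$, has integral zero, and is supported in a fixed compact subset of the connected manifold $X\setminus\Lambda$. Adding its primitive to $\zeta_1$, we obtain $\zeta$ with $d\zeta=\tau_\eps^2-\sigma$ and $\zeta=\zeta_1$ near $\Lambda$.

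For $s\in[0,1]$ let $\sigma_s=(1-s)\sigma+s\tau_\eps^2$, define $V_s$ by $\iota_{V_s}\sigma_s=-\zeta$, and let $\Phi_s$ be the flow of $V_s$. Then $\Phi_s^*\sigma_s=\sigma$, so $\omega_\eps=\Phi_1^*\tau_\eps$ is isotopic to $\tau_\eps$ and has square $\sigma$. It remains to check the weights.

The density of $\sigma_s$ lies in $\OO^0$ and is bounded below. Hence, near $\Lambda$, the field $V_s$ is tangent to the fibres and has coefficients in $\OO^1$, uniformly in $s$. In particular $|V_s|\leq Cr_\eps$ on $X$, and Gronwall's inequality gives
\begin{equation}\label{gron}
c\,r_\eps\leq r_\eps\circ\Phi_s\leq C\,r_\eps .
\end{equation}
Thus on each set $\{r_\eps\geq t\}$ the maps $\Phi_s$ and the forms $\omega_\eps$ are bounded in $C^\infty$. For $\eps_0$ small, \eqref{gron} also shows that $\Phi_s(z,w)=(z,W_s(z,w))$ near $\Lambda$. We claim that
\begin{equation}\label{flow}
|\partial_z^i\partial_w^jW_s|\leq C_{ij}\,r_\eps^{1-j}\qquad\text{for }i+j\geq1 .
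\end{equation}
Indeed, differentiating $\dot W_s=V_s(z,W_s)$ gives a linear equation for $\partial_z^i\partial_w^jW_s$ with the bounded coefficient $\partial_wV_s$. Each inhomogeneous term is a derivative of $V_s$, of some order $l$ in $w$, multiplied by $l$ lower order derivatives of $W_s$ whose orders in $w$ add up to $j$. By induction and \eqref{gron} it is $O(r_\eps^{1-l}r_\eps^{\,l-j})$, and \eqref{flow} follows from Gronwall's inequality.

By \eqref{gron} and \eqref{flow}, composition with $\Phi_1$ preserves each $\OO^m$. Moreover, $dW_1$ has coefficients in $\OO^0$ along $dx,dy$ and in $\OO^1$ along $dz_1,dz_2$. So $\omega_\eps$ has weight one. Finally, the Jacobian of $w\mapsto W_1(z,w)$ is bounded below because $\partial_wV_s$ is bounded. This preserves the lower bound on $\rho$.
\end{proof}

\subsection{The almost complex structures}
Recall that a $2$-form $\xi$ with self-dual part $\xi^+\neq0$ determines a $g$-orthogonal almost complex structure $I(\xi)$, whose fundamental form is a positive multiple of $\xi^+$. Anti-self-dual forms are $I(\xi)$-invariant, so $\xi$ is an $I(\xi)$-invariant form of positive trace. It is compatible with $I(\xi)$ if $\xi^2>0$, and semipositive of rank two if $\xi^2=0$.

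With $\omega_\eps$ as in Proposition \ref{moser}, we define
$$J_\eps=I(\omega_\eps)\ \text{ on }X,\qquad I_0=I(\nu)\ \text{ near }\Lambda,\quad\text{where }\nu=dx\wedge dy .$$
A change of flat chart multiplies $\nu$ by a positive function, so $I_0$ is well defined. The kernel of $\nu$ is the tangent plane of the leaves. Hence the leaves are $I_0$-holomorphic, and $\pi^*a$ is positive on them for the complex orientation because $\pi^*a\wedge\nu>0$.

\begin{prop}\label{lip}
The structures $J_\eps$ are bounded in $C^1$, and $|J_\eps-I_0|\leq Cr_\eps$ near $\Lambda$.
\end{prop}
\begin{proof}
Since $\omega_\eps^2=\sigma>0$, we have $|\omega_\eps^+|\geq|\omega_\eps|/\sqrt2\geq c$. This gives the bound away from $\Lambda$. Near $\Lambda$ we have $\rho^{-1}\in\OO^1$, so by \eqref{shape} all the coefficients of $\rho^{-1}\omega_\eps-\nu$ lie in $\OO^1$. The forms $\rho^{-1}\omega_\eps$ are therefore bounded in $C^1$, and lie within $Cr_\eps$ of $\nu$. Their self-dual parts are bounded away from zero, as the coefficient of $\nu$ is $1$. The result follows from $J_\eps=I(\rho^{-1}\omega_\eps)$.
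\end{proof}

By the Arzel\`a-Ascoli theorem there is a sequence $\eps_k\to0$ such that $J_k=J_{\eps_k}$ converges uniformly to a Lipschitz structure $J$, and $\omega_k=\omega_{\eps_k}$ converges to a form $\omega$ in $C^\infty_{loc}(X\setminus\Lambda)$. On $X\setminus\Lambda$ we have $\omega^2=\sigma$ and $J=I(\omega)$. Also $|J-I_0|\leq Cr$, so the leaves in $\Lambda$ are $J$-holomorphic.

\subsection{The taming form}
The forms $\omega_k$ degenerate along the leaves in $\Lambda$. Proposition \ref{exact} lets us repair this within the same cohomology class.

\begin{prop}\label{tame}
There is a smooth symplectic form which tames $J$ and is isotopic to one of the $\omega_k$.
\end{prop}
\begin{proof}
Cut off the form $\beta$ of Proposition \ref{exact} inside $U$, so that it is defined on $X$ and still satisfies $d\beta=\pi^*a$ near $\Lambda$. For a unit vector $v$ in a flat chart near $\Lambda$, write $N=|dw(v)|$. Let $I$ be either $J_\eps$ or $J$, so that $|I-I_0|\leq Cr_\eps$. The properties of $I_0$ give
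$$\nu(v,Iv)\geq cN^2-CNr_\eps,\qquad |dw(Iv)|\leq C(N+r_\eps),\qquad \pi^*a(v,Iv)\geq c-CN-Cr_\eps .$$
By \eqref{shape}, the first two imply $\omega_\eps(v,Iv)\geq cN^2/r_\eps-CN-Cr_\eps$. After absorbing the terms linear in $N$, we find constants $c_0,C_0,t_0>0$ such that
\begin{equation}\label{key}
\omega_\eps(v,Iv)\geq \frac{c_0N^2}{r_\eps}-C_0r_\eps,\qquad d\beta(v,Iv)\geq c_0-C_0N^2\qquad\text{on }\{r_\eps\leq t_0\}.
\end{equation}
Passing to the limit, the same inequalities hold for $\omega$ and $J$ on $\{0<r<t_0\}$, with $r$ in place of $r_\eps$.

We first show that there is $\eta\in(0,1]$ such that, for all $s\in[0,\eta]$,
\begin{equation}\label{path}
\omega_\eps+s\,d\beta\text{ tames }J_\eps\text{ on }X,\qquad\omega+s\,d\beta\text{ tames }J\text{ on }X\setminus\Lambda .
\end{equation}
Choose $t_1<t_0$ with $c_0^2/(C_0t_1)-C_0t_1>\sup|d\beta|$, and consider a point where $r_\eps\leq t_1$. If $N^2\leq c_0/C_0$, then $d\beta(v,J_\eps v)\geq0$ by \eqref{key}, while $\omega_\eps(v,J_\eps v)>0$ by compatibility. Otherwise \eqref{key} gives $\omega_\eps(v,J_\eps v)>\sup|d\beta|$. In both cases any $s\in[0,1]$ will do. On $\{r_\eps\geq t_1\}$ the forms $\omega_\eps$ are bounded and have square $\sigma$, so they are uniformly positive, and any small $s$ will do. The argument for $\omega$ is identical.

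Now let $\Omega_k=\omega_k+\eta\,d\beta$. By \eqref{path} it is symplectic and isotopic to $\omega_k$. Applying \eqref{key} with $I=J$ gives
$$\Omega_k(v,Jv)\geq\eta c_0+\Big(\frac{c_0}{r_{\eps_k}}-C_0\Big)N^2-C_0r_{\eps_k},$$
which is positive on $\{r_{\eps_k}\leq t_2\}$ for some $t_2>0$ independent of $k$. On the compact set $\{r\geq t_2/2\}$ the forms $\Omega_k$ converge uniformly to $\omega+\eta\,d\beta$, which tames $J$ by \eqref{path}. These two sets cover $X$ once $\eps_k\leq t_2/2$. Hence $\Omega_k$ tames $J$ for all large $k$.
\end{proof}

\begin{thm}\label{general}
Suppose $X$ carries an admissible family $\tau_\eps$, and let $p\geq2-\delta$. Then conclusions (i)--(v) of Theorem \ref{main} hold for a symplectic form $\Omega$ isotopic to one of the $\tau_\eps$.
\end{thm}
\begin{proof}
Choose any $\sigma$ as in Proposition \ref{moser}, and let $\Omega$ be the form given by Proposition \ref{tame}. Taming is an open condition, so (i) holds after discarding finitely many terms. Property (ii) holds by construction.

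Admissibility gives $c/r_{\eps_k}\leq|\omega_k|\leq C/r_{\eps_k}$. By \eqref{thin}, $r^{-1}$ is integrable on $X$ and $r^{-p}$ is not. So (iii) follows from Fatou's lemma, and $\omega_k\to\omega$ in $L^1$ by dominated convergence. In particular $\omega$ is closed and represents $[\Omega]$, which completes (iv).

For (v) we use Calabi's uniqueness argument, as in \cite{Don}. Let $\omega'$ be a bounded weak solution. Then $\int_X\omega_k\wedge\omega'=\int_X\Omega^2=\int_X\sigma$ for every $k$, and the $L^1$ convergence gives
$$\int_X(\omega\wedge\omega'-\sigma)=0.$$
At almost every point, $\omega$ and $\omega'$ are positive $(1,1)$-forms with the same square. If $\mu$ and $\mu^{-1}$ are the eigenvalues of one with respect to the other, then $\omega\wedge\omega'=\frac12(\mu+\mu^{-1})\sigma\geq\sigma$. Hence $\mu=1$ and $\omega'=\omega$ almost everywhere. But $\omega$ is unbounded.
\end{proof}

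\section{Failure of the A Priori Estimates}\label{Sec D}
When the lamination is Lagrangian, an admissible family can be found by a small exact perturbation in the weighted norms.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be the genus of the Lagrangian surface, and choose $\Gamma$ of rank $n$ with $\delta\geq2-p$. Let $\Lambda\subset U\subset X$ be given by Proposition \ref{lagr}. In the flat charts $\Omega$ has only a mixed part, so the constant family $\Omega$ has weight one.

Apply Proposition \ref{div} with $m=-1$ to $\chi_0\tilde r^{-1}dx\wedge dy$, where $\chi_0$ and $\tilde r$ are as in its proof. We get a family of $1$-forms $A$ on $\CP$, with coefficients in $\OO^0$, such that $dA=\tilde r^{-1}dx\wedge dy$ near $K$. Let $A_i$ be the pull-back of $A$ to the $i$-th flat chart, and let $\chi$ be a cut-off supported in $U$ and equal to $1$ near $\Lambda$. Then
$$\lambda_\eps=\chi\sum_i\varphi_iA_i$$
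has weight one, and so does $d\lambda_\eps$. The functions $\varphi_i$ are constant on the fibres. Hence, near $\Lambda$, the restriction of $d\lambda_\eps$ to a fibre is $\sum_i\varphi_i\,dA_i$, which has density at least $c/r_\eps$.

Wedge products of $2$-forms of weight one are bounded, so
$$\big|(\Omega+s\,d\lambda_\eps)^2-\Omega^2\big|\leq Cs\qquad\text{for }0\leq s\leq1 .$$
Thus there is $s_0>0$, independent of $\eps$, such that $(\Omega+s\,d\lambda_\eps)^2\geq\frac12\Omega^2$ for $s\leq s_0$. As $\Omega$ vanishes on the fibres, the family $\tau_\eps=\Omega+s_0\,d\lambda_\eps$ is admissible. Each of its members is isotopic to $\Omega$.

Theorem \ref{general} now gives (i)--(v) for a form $\Omega'$ isotopic to $\Omega$. By Moser's stability theorem there is a diffeomorphism $\Psi$ with $\Psi^*\Omega'=\Omega$. Pulling everything back by this one diffeomorphism completes the proof.
\end{proof}

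\begin{rmk}
The proof of Proposition \ref{lip} shows that $J_\eps-I_0$ has coefficients in $\OO^1$. So all derivatives of the $J_k$ along the leaves are bounded, and the $J_k$ are bounded in $W^{2,q}$ for $q<2-\delta$. Two derivatives across the leaves are bounded only by $C/r_{\eps_k}$. This is the point at which the construction stops short of Conjecture \ref{DC} for smooth data.
\end{rmk}

\begin{q}
Can the structures $J_k$ in Theorem \ref{main} be chosen bounded in $C^2$?
\end{q}

\section{Ruled Surfaces}\label{Sec b}
Finally, we construct admissible families on manifolds with $b^+=1$. Here there is no Lagrangian surface of genus at least two to start from, so we work on the whole of a flat $\CP$-bundle. We first make the square of our form positive on average over each fibre, and then add handles to the base to make it positive pointwise.

Choose $\Gamma$ with $\delta\geq2-p$. Let $\pi:Y\to S$ and the section $\Delta\subset Y\setminus\Lambda$ be as in the proof of Proposition \ref{lagr}. We write $\pi_*$ for integration over the fibres, and $\mu$ for the round area form of total area $1$ on $\CP$.

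\subsection{Positivity on average}

\begin{prop}\label{average}
There is a family $\xi_\eps$ of cohomologous closed $2$-forms of weight one on $Y$, whose restrictions to the fibres have density at least $c/r_\eps$ everywhere, and which satisfies $\pi_*(\xi_\eps^2)=a$.
\end{prop}
\begin{proof}
Let $\Theta$ be a Thom form of $\Delta$ supported in $Y\setminus\Lambda$. It has integral $1$ on each fibre. Let $\mu_\eps$ be the multiple of $(1+\chi_0/\tilde r)\mu$ with integral $1$. By \eqref{thin} and \eqref{reg}, its density lies in $\OO^{-1}$ and is at least $c/r_\eps$. In the $i$-th flat chart, Proposition \ref{div} gives fibrewise primitives $A_i$ of $\mu_\eps-\Theta|_{\{z\}\times\CP}$ with coefficients in $\OO^0$. With $\beta$ as in Proposition \ref{exact}, set
$$\xi'_\eps=\Theta+d\Big(\sum_i\varphi_iA_i\Big)+T(\pi^*a-d\beta).$$
The last term vanishes near $\Lambda$ and restricts to zero on the fibres. So $\xi'_\eps$ has weight one, and its restriction to a fibre is a convex combination of the forms $\mu_\eps$ of the various charts. Its class does not depend on $\eps$, and $\int_Y(\xi_\eps')^2=\int_Y\Theta^2+2T\int_Sa$. We choose the constant $T$ to make this equal to $\int_Sa$.

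The forms $\pi_*((\xi_\eps')^2)$ are bounded in $C^\infty(S)$. By Hodge theory we can write
$$a-\pi_*\big((\xi_\eps')^2\big)=2\,db_\eps$$
with $b_\eps$ bounded in $C^\infty$. Take a function $f\geq0$ on $Y$ which vanishes near $\Lambda$ and is positive on $\Delta$. Put $f_\eps=f/\pi_*(f\xi_\eps')$ and
$$\xi_\eps=\xi_\eps'+d(f_\eps\pi^*b_\eps).$$
The new term is bounded in $C^\infty$, vanishes near $\Lambda$, and restricts to zero on the fibres. Its square is zero, since $f_\eps\pi^*b_\eps\wedge d(f_\eps\pi^*b_\eps)=0$. Therefore
$$\pi_*(\xi_\eps^2)=\pi_*\big((\xi_\eps')^2\big)+2\,d\big(b_\eps\,\pi_*(f_\eps\xi_\eps')\big)=a.\qedhere$$
\end{proof}

\subsection{Adding handles}

\begin{proof}[Proof of Theorem \ref{ruled}]
Fix a metric on $S$ and let $h>0$ be small. Until $h$ is fixed at the end of the proof, constants and $O(\cdot)$ terms are independent of both $\eps$ and $h$.

\medskip\noindent\emph{The surface.} Choose a maximal $4h$-separated set $\{p_j\}\subset S$, and a partition of unity $\psi_j$ with $\psi_j$ supported in $B(p_j,5h)$ and $\psi_j\geq c$ on $B(p_j,4h)$. Then $m_j=\int_S\psi_ja$ is comparable to $h^2$. Form $\Sigma$ by replacing each disc $B(p_j,h/2)$ with a copy, scaled by $h$, of a fixed surface of genus three with one boundary circle. We interpolate the metrics so that, after rescaling by $h^{-1}$, the curvature and injectivity radius of $\Sigma$ have uniform bounds. Let $a'$ be its area form. There is a smooth map $F:\Sigma\to S$ of degree one, with $|dF|\leq C$, which collapses each modified disc $B(p_j,h)$ to $p_j$ and is the identity outside the discs $B(p_j,2h)$.

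Let $X=F^*Y$, with bundle map $\hat F:X\to Y$. Since $F$ is surjective on fundamental groups, $\hat F^{-1}(\Lambda)$ is a Schottky lamination in $X$. The holonomy factors through the free group $\Gamma$, so $X$ is pulled back from an oriented sphere bundle over a graph. Hence $X$ is diffeomorphic to $\Sigma\times S^2$.

For each $j$ we choose a flat chart of $Y$ containing a ball of fixed radius about $p_j$. It trivialises $X$ over all points within distance $Ch$ of the $j$-th modified disc. Every object with index $j$ below is supported over such a region and is written in this trivialisation. These regions have bounded overlap.

\medskip\noindent\emph{Data on the fibres.} Let $\rho_z$ be the restriction of $\xi_\eps$ to the fibre over $z$, and write $\xi_\eps^2=\pi^*a\wedge v_z$. Put $\rho_j=\rho_{p_j}$ and $v_j=v_{p_j}$. Then $\int v_j=1$, and the bounds on the $z$-derivatives give
\begin{equation}\label{freeze}
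|\rho_z-\rho_j|\leq Ch/r_\eps,\qquad|v_z-v_j|\leq Ch\qquad\text{when }\dist(z,p_j)=O(h).
\end{equation}
By Proposition \ref{div}, $\mu-v_j=dA_j$ with coefficients of $A_j$ in $\OO^1$. Let $x_1,x_2,x_3$ be the coordinate functions on the unit sphere $S^2\cong\CP$. Then $A_j=\sum_lG_{jl}\,dx_l$, where $G_{jl}=A_j(\nabla x_l)\in\OO^1$. Define
$$u_{j0}=\mu,\qquad u_{jl}=dG_{jl}\wedge dx_l\quad(l=1,2,3),\qquad H_{jl}=u_{jl}/\rho_j\quad(l=0,\dots,3).$$
The $u_{jl}$ have densities in $\OO^0$, the functions $H_{jl}$ lie in $\OO^1$, and
\begin{equation}\label{sum}
v_j+u_{j1}+u_{j2}+u_{j3}=u_{j0}.
\end{equation}

\medskip\noindent\emph{Data on the base.} The $j$-th inserted surface contains three disjoint one-holed tori. On the $l$-th of them, choose closed compactly supported $1$-forms $\alpha_{jl}$ and $\alpha_{jl}'$ such that $e_{jl}=2\,\alpha_{jl}'\wedge\alpha_{jl}$ has integral $m_j$. Taking them to be $\sqrt{m_j}$ times fixed forms on the unscaled surface, we have $|\alpha_{jl}|,|\alpha_{jl}'|\leq C$.

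Let $a_j=F^*(\psi_ja)$, which also has integral $m_j$. Let $a_j'$ be the constant multiple of $(\psi_j\circ F)\,a'$ with integral $m_j$. The constant is bounded above and below, so $\sum_ja_j'\geq c\,a'$. We can now choose $1$-forms $b_{jl}$ with
\begin{equation}\label{prim}
db_{j0}=a_j'-a_j,\qquad db_{jl}=a_j-e_{jl}\quad(l=1,2,3),\qquad|b_{jl}|\leq Ch\quad(l=0,\dots,3),
\end{equation}
supported within distance $Ch$ of the $j$-th modified disc. Indeed, the right hand sides are bounded, have integral zero, and are supported in a ball of radius $Ch$. After rescaling by $h^{-1}$, we apply the compactly supported Poincar\'e lemma on a connected union of a bounded number of coordinate discs.

\medskip\noindent\emph{The family.} On $X$ we define $\tau_\eps=\hat F^*\xi_\eps+P+Q+R$, where
$$P=\sum_j\sum_{l=1}^3\big(dG_{jl}\wedge\alpha_{jl}+dx_l\wedge\alpha_{jl}'\big),$$
$$Q=\frac12\sum_j\sum_{l=0}^3H_{jl}\,db_{jl},\qquad R=\frac12\sum_j\sum_{l=0}^3dH_{jl}\wedge b_{jl}.$$
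Both $P$ and $Q+R$ are exact and restrict to zero on the fibres. For fixed $h$, all four terms have weight one. So $\tau_\eps$ is admissible as soon as its square is uniformly positive.

To compute the square, we split forms into base, mixed and fibre parts as in \eqref{shape}. A mixed form has zero wedge product with a base form and with a fibre form. The form $R$ is mixed and of size $O(h)$, and the mixed parts of the other terms are bounded. So all products involving $R$ are $O(h)$. The form $P$ is mixed, and on its support $\hat F^*\xi_\eps$ is one of the fibre forms $\rho_j$. Hence $P\wedge\hat F^*\xi_\eps=0$. As $Q$ is a base form, $P\wedge Q=Q^2=0$. By \eqref{freeze} and the bound $|H_{jl}|\leq Cr_\eps$, the remaining products are
\begin{align*}
\hat F^*\xi_\eps^2&=\sum_ja_j\wedge v_j+O(h),\\
P^2&=\sum_j\sum_{l=1}^3e_{jl}\wedge u_{jl},\\
2\,Q\wedge\hat F^*\xi_\eps&=\sum_j\sum_{l=0}^3db_{jl}\wedge u_{jl}+O(h).
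\end{align*}
Adding these, and using \eqref{prim} followed by \eqref{sum}, we obtain
$$\tau_\eps^2=\sum_j\Big(a_j\wedge\big(v_j+u_{j1}+u_{j2}+u_{j3}-u_{j0}\big)+a_j'\wedge u_{j0}\Big)+O(h)=\sum_ja_j'\wedge u_{j0}+O(h).$$
Each $u_{j0}$ is the round area form in one of finitely many charts, and $\sum_ja_j'\geq c\,a'$. Hence the main term is bounded below independently of $\eps$ and $h$. Fixing $h$ small makes $\tau_\eps$ admissible, and Theorem \ref{general} completes the proof.
\end{proof}

The genus of $\Sigma$ in this construction is large, and we have no example on a rational surface.

\begin{q}
On $\mathbb CP^2$, do the solutions of \eqref{CY} satisfy an $L^\infty$ bound which depends on $J$ only through its $C^1$ norm and a lower bound for the taming?
\end{q}

\end{document}
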